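\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Characterisations\\[.5ex] of Page-$r$-$\del\delbar$-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici, Stelzig and Ugarte characterised the compact complex manifolds that have a Hodge decomposition on a given page of the Fr\"olicher spectral sequence. One of their criteria describes the double complex of forms, and another is the equality case of a lower bound for the total Bott-Chern number. Their proof rests on the classification of all bounded double complexes. We prove the same theorem without any classification. A Mayer-Vietoris argument for the Hodge filtration and its conjugate gives an exact formula for the total Bott-Chern number, from which the bound and its equality case are read off. The same argument shows that the required decomposition of the double complex is obtained just by choosing bases.}

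\section{Introduction}

Throughout, $X$ is a compact complex manifold of dimension $n$, $A_X$ is its double complex of smooth $\C$-valued forms, and $E_r(X)$ is the $r$-th page of its Fr\"olicher spectral sequence (FSS). We write $H^{p,\,q}_{dR}(X)\subset H^{p+q}_{dR}(X,\,\C)$ for the space of classes of $d$-closed $(p,\,q)$-forms. This note is about the following notions, taken from Popovici-Stelzig-Ugarte [12].

\begin{Def}\label{Def:main} The de Rham cohomology of $X$ is {\bf pure} if $H^k_{dR}(X,\,\C)=\bigoplus_{p+q=k}H^{p,\,q}_{dR}(X)$ for all $k$.

For $r\geq 1$, the manifold $X$ has the {\bf $E_r$-Hodge Decomposition} property, or is a {\bf page-$(r-1)$-$\del\delbar$-manifold}, if three conditions hold: each class in each $E_r^{p,\,q}(X)$ contains a $d$-closed $(p,\,q)$-form; the de Rham class of this form depends only on the $E_r$-class; and the resulting maps $\bigoplus_{p+q=k}E_r^{p,\,q}(X)\to H^k_{dR}(X,\,\C)$ are bijective.
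\end{Def}

The case $r=1$ is that of $\del\delbar$-manifolds. Three lines of earlier work are relevant here.

\begin{enumerate}
\item[(1)] Deligne-Griffiths-Morgan-Sullivan [8, \S 5] characterised the $\del\delbar$-property by purity together with degeneration at $E_1$, and also by the shape of $A_X$. Angella and Tomassini [4] found a numerical criterion. They also proved the inequality of Theorem \ref{The:main} below for $r=1,2$.

\item[(2)] These results were extended to every $r$ in [12]. The tool used there is the structure theorem of Khovanov-Qi [10] and Stelzig [14], which splits any bounded double complex into indecomposables of five types. That theorem is proved by reduction to the classification of the possibly infinite-dimensional representations of quivers of type $A$. In [12], the invariants involved are then evaluated on each of the five types.

\item[(3)] Schweitzer [13] and Demailly [9, VI.12] described Bott-Chern and Aeppli cohomology by means of truncated holomorphic and antiholomorphic de Rham complexes. Stelzig [15] used this description to compute Euler characteristics. The complex involved, which goes back to Bigolin, has been related to the structure theorem by Piovani [11] and Chen [5].
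\end{enumerate}

Our aim is to show that an elementary form of (3), proved below in a few lines, replaces both the structure theorem and the case analysis in (2).

\subsection{Overview of the results and of the proof}

We need three kinds of double complexes, each given by a basis of pure-type elements. A {\bf dot} is one-dimensional, with zero differentials. A {\bf square} has a basis $s,\del s,\delbar s,\del\delbar s$. A {\bf horizontal zigzag} of length $2l$ has a basis $a_1,\dots,a_l,\del a_1,\dots,\del a_l$, with
\begin{equation}\label{eqn:chain}
\delbar a_1=0,\qquad \del a_j+\delbar a_{j+1}=0\quad(1\leq j<l).
\end{equation}
A {\bf vertical zigzag} is defined by exchanging $\del$ and $\delbar$. These two families are the zigzags of even length.

Let $b$, $e_l$, $h_{BC}$ and $h_A$ be the total dimensions of the de Rham cohomology, of $E_l$, and of the Bott-Chern and Aeppli cohomologies
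\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar},\qquad H_A=\frac{\ker\del\delbar}{\im\del+\im\delbar}.
\]
The result to be proved is [12, Theorem and Definition 1.2 and Theorem 1.3].

\begin{The}[Popovici-Stelzig-Ugarte]\label{The:main} For any compact complex manifold $X$ and any integer $r\geq 1$,
\begin{equation}\label{eqn:ineq}
h_{BC}(X)\geq\sum_{l=1}^{r-1}e_l(X)-(r-2)\,b(X).
\end{equation}
Moreover, each of the following conditions implies the other three:
\begin{enumerate}
\item[(1)] $X$ has the {\bf $E_r$-Hodge Decomposition} property;
\item[(2)] the FSS {\bf degenerates at $E_r$} and the de Rham cohomology is {\bf pure};
\item[(3)] $A_X$ is a direct sum of {\bf squares}, {\bf dots} and {\bf zigzags} of even length $\leq 2(r-1)$;
\item[(4)] {\bf equality} holds in \eqref{eqn:ineq}.
\end{enumerate}
\end{The}

We obtain the numerical part from an identity. Let $F$ and $\bar F$ be the Hodge filtration and its conjugate on $H^k=H^k_{dR}(X,\,\C)$. For $m\in\Z$, put
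\[
I_m=\sum_{k}\ \sum_{p+q=k+m}\dim\,(F^pH^k\cap\bar F^qH^k),\qquad
C_m=\sum_{k}\ \sum_{p+q=k+m}\dim\frac{H^k}{F^pH^k+\bar F^qH^k}.
\]
All indices run over $\Z$. The sums are finite, because for $|p|$ large one of the two subspaces is $0$ and the other is $H^k$.

\begin{The}\label{The:formula} Every compact complex manifold satisfies
\[
h_{BC}=b+\sum_{l\geq 1}(e_l-b)+(I_1+C_0).
\]
All the terms in brackets are non-negative, and $I_1+C_0$ vanishes if and only if the de Rham cohomology is {\bf pure}.
\end{The}

In section \ref{section:structure}, we establish two short exact sequences (Proposition \ref{Prop:sequences}) and use them to prove the equivalence of (1), (2) and (3). In section \ref{section:numerical}, we count dimensions in the same sequences to get Theorem \ref{The:formula} and the rest of Theorem \ref{The:main}. Quivers and odd zigzags other than dots never appear, and we never compute the Bott-Chern or Aeppli cohomology of a zigzag.

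Apart from basic homological algebra, we use two standard analytic facts: Dolbeault cohomology is finite-dimensional, and $H^{p,\,q}_{BC}(X)$ is dual to $H_A^{n-p,\,n-q}(X)$ (see [13, \S 2.c] or [2]). The second is needed only in the form $h_{BC}=h_A$, and only for $(4)\Rightarrow(2)$.

Proposition \ref{Prop:sequences} is in substance a consequence of [9] and [13], and the idea that even zigzags correspond to differentials of the FSS comes from [10] and [14]. The contribution of this note is the dimension count and the direct construction of the decomposition.

\section{The double complex of a page-$r$-$\del\delbar$-manifold}\label{section:structure}

In this section, $(A,\del,\delbar)$ is any double complex of vector spaces that is bounded, i.e.\ non-zero in only finitely many bidegrees. We put $d=\del+\delbar$ and use the terminology of the introduction for $A$.

\subsection{Preliminaries}\label{subsection:prelim}

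Consider the subcomplexes $F^pA=\bigoplus_{i\geq p}A^{i,\,\bullet}$ and $\bar F^qA=\bigoplus_{j\geq q}A^{\bullet,\,j}$. The letter $H$ without a subscript denotes $d$-cohomology. The images of $H^k(F^pA)$ and $H^k(\bar F^qA)$ in $H^k=H^k(A)$ are $F^pH^k$ and $\bar F^qH^k$.

We recall the usual description $E_l=Z_l/B_l$ of the FSS (see e.g.\ [6]). Call a sequence of elements $a_j\in A^{p+j-1,\,q-j+1}$, $1\leq j\leq l$, an {\bf $l$-chain} if it satisfies \eqref{eqn:chain}. Then $Z_l^{p,\,q}$ consists of the first terms of such $l$-chains, while $B_l^{p,\,q}$ consists of the $(p,\,q)$-components of the elements of $F^pA\cap d(F^{p-l+1}A)$. These bigraded spaces form a flag with finitely many distinct terms,
\begin{equation}\label{eqn:flag}
\im\delbar=B_1\subset B_2\subset\dots\subset B_\infty\subset Z_\infty\subset\dots\subset Z_2\subset Z_1=\ker\delbar,
\end{equation}
and there are isomorphisms
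\begin{equation}\label{eqn:isos}
Z_l/Z_{l+1}\overset{\simeq}{\longrightarrow}B_{l+1}/B_l,\qquad\quad
F^pH^{p+q}/F^{p+1}H^{p+q}\overset{\simeq}{\longrightarrow}Z_\infty^{p,\,q}/B_\infty^{p,\,q}.
\end{equation}
The first is induced by the differential $d_l$ and sends $a_1$ to $\del a_l$. The second takes the $(p,\,q)$-component of a representative lying in $F^pA$. In particular, degeneration at $E_r$ means that $Z_r=Z_\infty$.

The Dolbeault cohomologies of the building blocks are visible from their bases. A square has $H_\del=H_{\delbar}=0$. A horizontal zigzag has $H_\del=0$, and the classes of $a_1$ and $\del a_l$ form a basis of its $H_{\delbar}$. For a vertical zigzag, exchange $\del$ and $\delbar$.

\subsection{Two exact sequences}

\begin{Prop}\label{Prop:sequences} Fix $p,q\in\Z$, put $k=p+q$, and let
\[
\sigma^j:H^j(F^pA)\oplus H^j(\bar F^qA)\longrightarrow H^j(A)
\]
be induced by addition. There are exact sequences, natural in $A$,
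\begin{gather}
0\longrightarrow\coker\sigma^{k-2}\longrightarrow H_A^{p-1,\,q-1}\longrightarrow\ker\sigma^{k-1}\longrightarrow 0,\label{eqn:A}\\
0\longrightarrow\coker\sigma^{k-1}\longrightarrow H_{BC}^{p,\,q}\longrightarrow\ker\sigma^{k}\longrightarrow 0.\label{eqn:BC}
\end{gather}
The surjection in \eqref{eqn:BC} is $[x]\mapsto([x],-[x])$.
\end{Prop}

\noindent{\it Proof.} Put
\[
G=F^pA\oplus\bar F^qA,\qquad S=F^pA+\bar F^qA,\qquad K=F^pA\cap\bar F^qA,\qquad Q=A/S.
\]
The complex $K$ starts in degree $k$, with $A^{p,\,q}$. The complex $Q$ ends in degree $k-2$, with $A^{p-1,\,q-1}$. Thus
\[
H^k(K)=A^{p,\,q}\cap\ker d,\qquad H^{k-2}(Q)=\big(A/(\im\del+\im\delbar)\big)^{p-1,\,q-1}.
\]
Take the long exact sequences of $0\to S\to A\to Q\to 0$ and $0\to K\to G\to S\to 0$, where $K$ is embedded by $x\mapsto(x,-x)$. They give $H^k(S)\simeq H^k(A)$ and $H^{k-2}(G)\simeq H^{k-2}(S)$, hence exact sequences
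\begin{gather*}
H^{k-2}(G)\xrightarrow{\sigma^{k-2}}H^{k-2}(A)\longrightarrow H^{k-2}(Q)\overset{\gamma}{\longrightarrow}H^{k-1}(S)\longrightarrow H^{k-1}(A)\longrightarrow 0,\\
0\longrightarrow H^{k-1}(G)\longrightarrow H^{k-1}(S)\overset{\delta}{\longrightarrow}H^k(K)\longrightarrow H^k(G)\xrightarrow{\ \sigma^k\ }H^k(A).
\end{gather*}
For $a\in A^{p-1,\,q-1}$, we have $\gamma[a]=[\del a+\delbar a]$ with $\del a\in F^pA$ and $\delbar a\in\bar F^qA$. So $\delta\gamma[a]=d\del a=\delbar\del a$. Consequently,
\[
\ker\delta\gamma=H_A^{p-1,\,q-1},\qquad\coker\delta\gamma=H_{BC}^{p,\,q}.
\]
As for any composite of two linear maps, the sequence
\[
0\to\ker\gamma\to\ker\delta\gamma\to\ker\delta\to\coker\gamma\to\coker\delta\gamma\to\coker\delta\to 0
\]
is exact. Here $\ker\gamma\simeq\coker\sigma^{k-2}$ and $\coker\delta\simeq\ker\sigma^k$. The middle arrow is the composite $H^{k-1}(G)\to H^{k-1}(S)\to H^{k-1}(A)$, which is $\sigma^{k-1}$. Cutting the sequence at that arrow gives \eqref{eqn:A} and \eqref{eqn:BC}. \hfill$\Box$

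\vspace{2ex}

Two known facts follow quickly. The first was deduced in [14] from the structure theorem, after special cases in [1] and [3]. The second is Deligne's description of purity by opposed filtrations [7, \S 1.2].

\begin{Cor}\label{Cor:E1} If a morphism of bounded double complexes is bijective on $H_{\delbar}$ and $H_\del$, then it is bijective on $H_{BC}$ and $H_A$.
\end{Cor}

\noindent{\it Proof.} The cohomology of $F^pA/F^{p+1}A$ is $H_{\delbar}^{p,\,\bullet}$. By the five lemma and descending induction on $p$, the morphism is bijective on the cohomology of every $F^p$, and in particular on the total cohomology. The same holds for every $\bar F^q$. It is therefore bijective on the outer terms of \eqref{eqn:A} and \eqref{eqn:BC}, hence on the middle terms. \hfill$\Box$

\begin{Cor}\label{Cor:pure} The cohomology of $A$ is {\bf pure} if and only if
\begin{equation}\label{eqn:opposed}
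H^k=F^{p+1}H^k\oplus\bar F^{k-p}H^k\qquad\text{for all }k,p.
\end{equation}
In that case, $F^pH^k=F^{p+1}H^k\oplus H^{p,\,q}_{dR}$ and $\bar F^qH^k=\bar F^{q+1}H^k\oplus H^{p,\,q}_{dR}$ whenever $p+q=k$.
\end{Cor}

\noindent{\it Proof.} The surjectivity in \eqref{eqn:BC} shows that $H^{p,\,q}_{dR}=F^pH^k\cap\bar F^qH^k$ for $p+q=k$. The sum of the two spaces on the right of \eqref{eqn:opposed} thus contains every $H_{dR}^{i,\,k-i}$, and their intersection lies in $H_{dR}^{p,\,k-p}\cap H_{dR}^{p+1,\,k-p-1}$. So purity implies \eqref{eqn:opposed}.

Conversely, intersecting \eqref{eqn:opposed} with $F^pH^k$ gives $F^pH^k=F^{p+1}H^k\oplus H_{dR}^{p,\,k-p}$, and purity follows by descending induction on $p$. The statement for $\bar F$ is symmetric. \hfill$\Box$

\subsection{Construction of the squares and zigzags}\label{subsection:construction}

We now take $A=A_X$ and prove that conditions (1), (2) and (3) of Theorem \ref{The:main} are equivalent.

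\vspace{2ex}

\noindent{\it Proof of $(1)\Rightarrow(2)$.} Every $d$-closed $(p,\,q)$-form lies in $Z_\infty$, and so does $B_r$. The existence of $d$-closed representatives therefore gives $Z_r=Z_\infty$. Since every $d$-closed $(p,\,q)$-form has an $E_r$-class, the map of Definition \ref{Def:main} sends $E_r^{p,\,q}$ onto $H^{p,\,q}_{dR}$. Its bijectivity then gives purity. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of $(2)\Rightarrow(3)$.} Choose the following pure-type forms:
\begin{enumerate}
\item[(a)] for each $(p,\,q)$, $d$-closed $(p,\,q)$-forms whose classes are a basis of $H^{p,\,q}_{dR}$;
\item[(b)] for each $l\geq 1$, a family of $l$-chains whose first terms give a basis of $Z_l/Z_{l+1}$;
\item[(c)] the complex conjugates of the chains in (b);
\item[(d)] forms $s$ such that the forms $\del\delbar s$ are an algebraic basis of $\im\del\delbar$.
\end{enumerate}
Since $Z_r=Z_\infty$, only values $l\leq r-1$ occur. Each choice defines a morphism to $A$ from, respectively, a dot, a horizontal zigzag of length $2l$, a vertical zigzag of length $2l$, or a square. (For the zigzags, note that \eqref{eqn:chain} forces $\del\delbar a_j=0$.) Let $M$ be the external direct sum of all these complexes and let $f:M\to A$ be the sum of the morphisms. We show that $f$ is an isomorphism.

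A basis of $H_{\delbar}(M)$ is given by the dots and by the elements $a_1$ and $\del a_l$ of the horizontal zigzags. By \eqref{eqn:isos} and Corollary \ref{Cor:pure}, their images under $f$ give bases of $Z_\infty/B_\infty$, of the $Z_l/Z_{l+1}$ and of the $B_{l+1}/B_l$, respectively. These are all the successive quotients of the flag \eqref{eqn:flag}, so $f$ is bijective on $H_{\delbar}$. The same reasoning for the conjugate flag, with (c) in place of (b), shows that $f$ is bijective on $H_\del$.

By Corollary \ref{Cor:E1}, $f$ is bijective on $H_{BC}$ and $H_A$. By (d), it is also bijective on $\im\del\delbar$. Hence it is bijective on the middle terms of the natural exact sequences
\begin{gather*}
0\longrightarrow\im\del\delbar\longrightarrow\ker\del\cap\ker\delbar\longrightarrow H_{BC}\longrightarrow 0,\\
0\longrightarrow H_A\longrightarrow A/(\im\del+\im\delbar)\xrightarrow{\ \del\delbar\ }\im\del\delbar\longrightarrow 0.
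\end{gather*}
A non-zero homogeneous element of $\ker f$ of maximal total degree would lie in $\ker\del\cap\ker\delbar$, where $f$ is injective. So $\ker f=0$. The second sequence gives $A^k=f(M^k)+\del A^{k-1}+\delbar A^{k-1}$ in every total degree $k$. So $f$ is surjective, by induction on $k$. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of $(3)\Rightarrow(1)$.} Squares and vertical zigzags have $E_1=0$. A horizontal zigzag of length $2l$ has exact rows, hence no $d$-cohomology, so its two $E_1$-classes must cancel. They lie $l$ columns apart, so they cancel through $d_l$, and $E_r=0$ for $r>l$. Thus $A=D\oplus N$, where $D$ is the sum of the dots and $E_r(N)=0=H(N)$. Every $E_r$-class then has a $d$-closed pure-type representative in $D$. The projection onto $D$ identifies both $\bigoplus_{p+q=k}E_r^{p,\,q}$ and $H^k$ with $D^k$, and it turns the correspondence of Definition \ref{Def:main} into the identity. \hfill$\Box$

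\section{The numerical characterisation}\label{section:numerical}

We keep $A=A_X$. To count dimensions in Proposition \ref{Prop:sequences}, we need the number
\[
t=\sum_{p,\,k}\dim\ker\big(H^k(F^pA)\to H^k(A)\big)
\]
and its analogue $\bar t$ for $\bar F$. Conjugation gives $\bar t=t$. The next lemma is a quantitative form of the classical fact that $t=0$ exactly when the FSS degenerates at $E_1$ (see [7, \S 1.3]).

\begin{Lem}\label{Lem:t} For every $l\geq 1$, we have $e_l\geq b$, with equality if and only if the FSS degenerates at $E_l$. Moreover, $2t=\sum_{l\geq 1}(e_l-b)$.
\end{Lem}

\noindent{\it Proof.} By \eqref{eqn:flag} and \eqref{eqn:isos},
\begin{equation}\label{eqn:el}
e_l-b=2\dim(Z_l/Z_\infty)=2\dim(B_\infty/B_l),
\end{equation}
which proves the first claim. The kernel of $H(F^pA)\to H(A)$ is $(F^pA\cap dA)/d(F^pA)$. Filter the numerator and the denominator by their intersections with $F^sA$, $s\geq p$. By the definition of the spaces $B_l$, their $s$-th graded pieces are $B_\infty^{s,\,\bullet}$ and $B_{s-p+1}^{s,\,\bullet}$. Putting $l=s-p+1$, we get
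\[
t=\sum_p\sum_{s\geq p}\dim\big(B_\infty^{s,\,\bullet}/B_{s-p+1}^{s,\,\bullet}\big)=\sum_{l\geq 1}\dim(B_\infty/B_l).
\]
Now apply \eqref{eqn:el}. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:formula}.} The map $\sigma^j$ is the surjection onto $F^pH^j\oplus\bar F^qH^j$ followed by addition. The kernel of the addition is isomorphic to $F^pH^j\cap\bar F^qH^j$, and its image is $F^pH^j+\bar F^qH^j$. Fix $m$, take $j=p+q-m$ and sum over $(p,q)\in\Z^2$. Each pair $(p,j)$ and each pair $(q,j)$ occurs once, so
\[
\sum_{p,\,q}\dim\ker\sigma^{p+q-m}=t+\bar t+I_m,\qquad\sum_{p,\,q}\dim\coker\sigma^{p+q-m}=C_m.
\]
Proposition \ref{Prop:sequences} now gives
\begin{equation}\label{eqn:raw}
h_{BC}=t+\bar t+I_0+C_1,\qquad h_A=t+\bar t+I_1+C_2.
\end{equation}
On the other hand, the formula $\dim(U\cap V)+\dim(U+V)=\dim U+\dim V$ yields
\[
I_m-C_m=\sum_{k,\,p}\big(\dim F^pH^k+\dim\bar F^{k+m-p}H^k-\dim H^k\big).
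\]
Replacing $m$ by $m+1$ lowers the right-hand side by $\sum_{k,\,q}\dim(\bar F^qH^k/\bar F^{q+1}H^k)=b$. In other words, $I_m+C_{m+1}=b+I_{m+1}+C_m$. With $m=0$ and $m=1$, this turns \eqref{eqn:raw} into
\begin{equation}\label{eqn:both}
h_{BC}=b+t+\bar t+(I_1+C_0),\qquad h_A=b+t+\bar t+(I_2+C_1).
\end{equation}
By Lemma \ref{Lem:t}, the first of these is the stated identity, and its terms are non-negative.

By Corollary \ref{Cor:pure}, purity means that $I_1=C_1=0$. Since the filtrations decrease, $C_0\leq C_1$, so purity implies $I_1+C_0=0$. Conversely, suppose that $I_1+C_0=0$. Then \eqref{eqn:both} and $h_{BC}=h_A$ give $I_2+C_1=0$, so $I_1=C_1=0$. \hfill$\Box$

\vspace{2ex}

\noindent{\it End of the proof of Theorem \ref{The:main}.} The right-hand side of \eqref{eqn:ineq} equals $b+\sum_{l=1}^{r-1}(e_l-b)$. By Theorem \ref{The:formula}, $h_{BC}$ exceeds it by
\[
\sum_{l\geq r}(e_l-b)+(I_1+C_0)\geq 0.
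\]
The first term vanishes exactly when the FSS degenerates at $E_r$, and the second exactly when the de Rham cohomology is pure. This proves \eqref{eqn:ineq} and $(2)\Leftrightarrow(4)$. \hfill$\Box$

\begin{Rem} The proof also gives the versions in [12] for an abstract bounded double complex over a field, where (1) and (2) are imposed on both spectral sequences. In \S\ref{subsection:construction}, which uses no finite-dimensionality, replace (c) by the choice (b) made for the second spectral sequence. For the numerical statement, assume $H_\del$ and $H_{\delbar}$ finite-dimensional and let $\bar e_l$ be the total dimension of the $l$-th page of the second spectral sequence. Neither conjugation nor duality was used to get \eqref{eqn:both}. Adding its two equalities gives
\[
h_{BC}+h_A=2b+\sum_{l\geq 1}(e_l+\bar e_l-2b)+(I_1+C_1+I_2+C_0).
\]
Since $I_2\leq I_1$ and $C_0\leq C_1$, the last bracket vanishes exactly when the cohomology is pure.
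\end{Rem}

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [1] D. Angella, {\it The cohomologies of the Iwasawa manifold and of its small deformations}, J. Geom. Anal. {\bf 23} (2013), 1355--1378.

\vspace{1ex}

\noindent [2] D. Angella, {\it Cohomological Aspects in Complex Non-K\"ahler Geometry}, Lecture Notes in Math. {\bf 2095}, Springer (2014).

\vspace{1ex}

\noindent [3] D. Angella and H. Kasuya, {\it Cohomologies of deformations of solvmanifolds and closedness of some properties}, North-West. Eur. J. Math. {\bf 3} (2017), 75--105.

\vspace{1ex}

\noindent [4] D. Angella and A. Tomassini, {\it On the $\del\delbar$-Lemma and Bott-Chern cohomology}, Invent. Math. {\bf 192} (2013), 71--81.

\vspace{1ex}

\noindent [5] V. Chen, {\it Computation of the multiplicities of zigzags}, arXiv:2603.20543.

\vspace{1ex}

\noindent [6] L. A. Cordero, M. Fern\'andez, A. Gray and L. Ugarte, {\it A general description of the terms in the Fr\"olicher spectral sequence}, Differential Geom. Appl. {\bf 7} (1997), 75--84.

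\vspace{1ex}

\noindent [7] P. Deligne, {\it Th\'eorie de Hodge: II}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 40} (1971), 5--57.

\vspace{1ex}

\noindent [8] P. Deligne, Ph. Griffiths, J. Morgan and D. Sullivan, {\it Real homotopy theory of K\"ahler manifolds}, Invent. Math. {\bf 29} (1975), 245--274.

\vspace{1ex}

\noindent [9] J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, online book, Institut Fourier, Grenoble.

\vspace{1ex}

\noindent [10] M. Khovanov and Y. Qi, {\it A faithful braid group action on the stable category of tricomplexes}, SIGMA {\bf 16} (2020), Paper No. 019.

\vspace{1ex}

\noindent [11] R. Piovani, {\it On the cohomology of the Bigolin complex}, arXiv:2405.20823.

\vspace{1ex}

\noindent [12] D. Popovici, J. Stelzig and L. Ugarte, {\it Higher-Page Hodge Theory of Compact Complex Manifolds}, arXiv:2001.02313.

\vspace{1ex}

\noindent [13] M. Schweitzer, {\it Autour de la cohomologie de Bott-Chern}, arXiv:0709.3528.

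\vspace{1ex}

\noindent [14] J. Stelzig, {\it On the Structure of Double Complexes}, J. Lond. Math. Soc. {\bf 104} (2021), 956--988.

\vspace{1ex}

\noindent [15] J. Stelzig, {\it Some remarks on the Schweitzer complex}, arXiv:2204.06027.

\end{document}
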